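\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\JJ}{\mathsf{J}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\KK}{\mathsf{K}}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
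\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{Galois group of the quantum differential equation for Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the Hilbert scheme of $n\ge 3$ points in the plane, we compute the
differential Galois group of the quantum differential equation as a function
of the two equivariant parameters. The equation is reducible on three explicit
families of lines. Away from these lines, and from finitely many rational
points modulo $\Z^2$, its Galois group contains the special linear group.
Away from the same lines, the monodromy is never finite.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Monodromy of the quantum connection}

\subsubsection{}

The subject of this paper is the linear differential equation
\begin{equation}\label{qde}
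z\frac{d}{dz}\,\Psi=\MM(z,t)\,\Psi\,,\qquad t=(t_1,t_2)\in\C^2\,,
\end{equation}
in which $\MM$ is quantum multiplication by the divisor in the equivariant
cohomology of $\Hilb^n(\C^2)$. The operator $\MM$ was computed by Okounkov and
Pandharipande \cite{OP1} and is written out in \eqref{M} below. The rank of
\eqref{qde} is the number of partitions of $n$. Its singularities are regular
and lie at $0$, $\infty$, and the roots of unity of orders $2,\dots,n$.
Its solutions are among the building blocks of the Gromov-Witten and
Donaldson-Thomas theories of toric threefolds \cite{MOOP}.

The Zariski closure $G(t)$ of the monodromy group is the differential Galois
group of \eqref{qde}. It decides whether the equation factors, whether its
solutions are algebraic, and what algebraic relations they satisfy. Our goal is
to find this group.

\subsubsection{}

The monodromy operators themselves are well studied. It is shown in \cite{OP2}
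that, in a suitable basis, they are Laurent polynomials in $e^{2\pi i t_1}$ and
$e^{2\pi i t_2}$, that they preserve a Hermitian form, and that they commute
when $t_1+t_2\in\Z$. Smirnov \cite{Sm} expressed generators of the monodromy
group through the quantum toroidal algebra of $\fgl_1$.

These results leave open which group the operators generate. For $n=2$ the
equation is that of Gauss and the answer is classical. For higher
hypergeometric equations the same problem was solved by Beukers and Heckman
\cite{BH}, whose starting point is the rigidity of the monodromy. Equation
\eqref{qde} is not rigid already for $n=3$, and we are not aware of a
determination of its Galois group for any $n\ge 3$.

\subsubsection{}

The main difficulty is the dependence on $t$. The exponents of \eqref{qde} are
integral linear forms in $t$, so one may expect $G(t)$ to drop along lines
$at_1+bt_2\in\Z$ with $a,b\in\Z$. There are infinitely many such lines even
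modulo $\Z^2$, and they are dense in the real plane.

General specialization theorems, see e.g.\ \cite{FW}, provide a Zariski dense
set of parameters at which the group equals the generic one. Etingof and
Varchenko \cite{EV1} proved, for a class of connections which includes quantum
connections, that codimension one jumps of the endomorphism algebra occur along
hyperplanes with rational normals. Neither result says which lines actually
occur.

\subsection{Galois groups}

\subsubsection{}

We fix $n\ge 3$ and denote by $V$ the space in which \eqref{qde} is written.
The lines
\begin{equation}\label{walls}
t_1+t_2\in\Z\,,\qquad kt_1\in\Z\,,\qquad kt_2\in\Z\,,\qquad k=1,\dots,n\,,
\end{equation}
will be called \emph{walls}. A \emph{resonance} of $t$ is a nonzero vector
$(a,b)\in\Z^2$ such that
$$
at_1+bt_2\in\Z\,,\qquad |a|,|b|\le n(n-1)\,.
$$
We call $t$ \emph{doubly resonant} if it has two linearly independent
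resonances. Such a point is rational, with common denominator at most
$2n^2(n-1)^2$. Thus there are finitely many doubly resonant points modulo $\Z^2$.

Set $\hbar=e^{2\pi i(t_1+t_2)}$. We prove in Theorem \ref{main} that the
monodromy is reducible at every point of every wall, while
\begin{equation}\label{answer}
G(t)=\big\{g\in GL(V)\ :\ \det g\in\overline{\hbar^{\Z}}\,\big\}
\end{equation}
whenever $t$ is off the walls and not doubly resonant. Here the bar denotes
the Zariski closure in $\C^\times$. In particular, for $t\notin\Q^2$,
$$
\textup{\eqref{qde} is irreducible}\quad\Longleftrightarrow\quad
G(t)\supset SL(V)\quad\Longleftrightarrow\quad t\textup{ is off the walls}\,.
$$
It follows that if none of $t_1$, $t_2$, $t_1+t_2$ is rational, then the matrix
elements of the fundamental solutions, taken for all $n\ge 3$ together, are
algebraically independent over $\C(z)$, see Corollary \ref{indep}.

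We also find the analog of Schwarz's list off the walls, and it is empty.
By Theorem \ref{schwarz}, the monodromy group is infinite for every $t$ off the
walls, including the doubly resonant ones.

\subsubsection{}

Apart from the formula for $\MM$ and its exponents, the proof uses one fact
about Hilbert schemes. By \cite{OP2}, the equations with parameters $t$ and
$t+m$, $m\in\Z^2$, are related by a rational gauge transformation, whose value
at the nonsingular point $z=1$ is an explicit diagonal matrix.

Let $t$ move along a line with direction $m$. The Lie algebra of $G(t)$ must be
compatible with this diagonal difference equation, and we deduce that it is
graded. A scaling limit at $z=1$ degenerates it to a graded subspace normalized
by the cut-and-join operator. These two properties leave room only for
$\fsl(V)$. Lines parallel to the axes need a separate argument. This treats the
generic point of each line. To reach a given point $t$, we compare the degrees
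of invariant subbundles at the points $t+jm$. Up to a bounded term, they are
linear in $j\in\Z$. They are also of one sign, and hence bounded. Subbundles of
bounded degree spread out along the line.

Using shifts of equivariant variables to constrain an unknown object is an
established technique, see \cite{OP2,MO} and, for difference connections,
\cite{OS}. Bounding degrees of invariant subbundles by the Fuchs relation is
classical; for families it is used in \cite{Si}. Our proof of Theorem
\ref{schwarz} uses the compatibility of $p$-curvature with shifts, which is
also exploited in \cite{Lee,EV2}.

\subsection{Remaining questions}

We do not determine $G(t)$ at the doubly resonant points off the walls. There we
only prove that it is infinite modulo scalars, although we know of no such
point at which \eqref{answer} fails. On the walls we prove reducibility, but do
not compute the group.

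\section{The equation and its shift operators}

\subsection{Fock space}

\subsubsection{}

Let $V$ be the degree $n$ part of $\C[p_1,p_2,\dots]$, where $\deg p_k=k$. It
has the basis $p_\mu=\prod p_{\mu_i}$ indexed by partitions $\mu$ of $n$, and all
matrices are written in this basis. The number of parts of $\mu$ is denoted by
$\ell(\mu)$. For $k,l>0$ set
$$
\alpha_{-k}=p_k\,,\quad \alpha_k=k\frac{\partial}{\partial p_k}\,,\quad
\JJ_{k,l}=\alpha_{-k-l}\,\alpha_k\,\alpha_l\,,\quad
\CC_{k,l}=\alpha_{-k}\,\alpha_{-l}\,\alpha_{k+l}\,.
$$
If $\nu$ is obtained from $\mu$ by joining two parts of sizes $k$ and $l$, then
$\JJ_{k,l}\,p_\mu$ is a positive multiple of $p_\nu$ and $\CC_{k,l}\,p_\nu$ is a
positive multiple of $p_\mu$. These are the only nonzero matrix elements. Put
$$
\JJ=\tfrac12\sum_{k,l>0}\JJ_{k,l}\,,\qquad
\CC=\tfrac12\sum_{k,l>0}\CC_{k,l}\,,\qquad \KK=\JJ+\CC\,.
$$
We give $V$ the positive definite Hermitian product for which
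$\alpha_k^*=\alpha_{-k}$. The basis $p_\mu$ is orthogonal,
$\JJ_{k,l}^*=\CC_{k,l}$, and the cut-and-join operator $\KK$ is self-adjoint.

\subsubsection{}

The operator in \eqref{qde} is
\begin{equation}\label{M}
\MM(z,t)=(t_1+t_2)\,\Omega(z)+t_1t_2\,\CC-\JJ\,,
\end{equation}
where
$$
\Omega(z)=\sum_{k>0}\left(\frac k2\,\frac{z^k+1}{z^k-1}-
\frac12\,\frac{z+1}{z-1}\right)\alpha_{-k}\,\alpha_k\,.
$$
This is the operator $\MM_D$ of \cite{OP1,OP2}, whose variable is $-z$. It is
symmetric in $t_1$ and $t_2$. The matrix $\Omega$ is diagonal and $\Omega(1)=0$.

\subsection{Exponents and monodromy}

\subsubsection{}\label{s_exp}

Let $\Sigma\subset\bP^1$ consist of $0$, $\infty$, and the roots of unity of
orders $2,\dots,n$. The form $\MM\,dz/z$ has at most simple poles, all in
$\Sigma$. We denote its residues by $R_\zeta$ and call their eigenvalues the
\emph{exponents}. By Section 2 of \cite{OP2}, the exponents at $0$ and at
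$\infty$ are $-c_\lambda(t)$, where
$$
c_\lambda(t)=\sum_{(i,j)\in\lambda}\big((j-1)\,t_1+(i-1)\,t_2\big)\,,
\qquad |\lambda|=n\,.
$$
At a root of unity $\zeta$ of order $b$ we have
$$
R_\zeta=(t_1+t_2)\sum_{b\,|\,k}\alpha_{-k}\,\alpha_k\,.
$$
Thus all exponents are integral linear forms in $t$. The difference of two
exponents at the same point has coefficients of absolute value at most
$\binom n2$.

\subsubsection{}

Let $\Psi(z,t)$ be the fundamental solution with $\Psi(1,t)=1$. Its analytic
continuation defines
$$
\rho_t:\ \pi_1(\bP^1\setminus\Sigma,1)\to GL(V)\,,
$$
and the matrix elements of $\rho_t$ are entire functions of $t$. The Zariski
closure $G(t)$ of the image is the Galois group of \eqref{qde} over $\C(z)$, by
Schlesinger's theorem \cite{vdPS}.

All traces $\tr R_\zeta$ are integer multiples of $t_1+t_2$. For $\zeta$ of
orders $n$ and $n-1$, the multiples are $n$ and $n-1$. Therefore
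\begin{equation}\label{det}
\det\rho_t(\pi_1)=\hbar^{\Z}\,.
\end{equation}
We denote by
$$
\fg(t)\subset\fsl(V)
$$
the space of traceless parts of the elements of $\Lie G(t)$. It is
$G(t)$-invariant, and it vanishes if and only if $G(t)$ is finite modulo
scalars. If $\fg(t)=\fsl(V)$ then, taking commutators, we get
$G(t)\supset SL(V)$, and \eqref{answer} follows from \eqref{det}.

\begin{Lemma}\label{nonzero}
If $t\notin\Q^2$ then $\fg(t)\ne0$.
\end{Lemma}

\begin{proof}
The linear forms
$$
c_{(n)}-c_{(n-1,1)}=(n-1)t_1-t_2\,,\qquad
c_{(1^n)}-c_{(2,1^{n-2})}=(n-1)t_2-t_1
$$
are independent because $n\ge3$. One of them takes a value outside $\Q$, so the
monodromy around $0$ has infinite order modulo scalars.
\end{proof}

\subsection{Shift operators}

\subsubsection{}

Define a diagonal matrix $\mathsf{\Gamma}(t)$ by
$$
\mathsf{\Gamma}(t)\,p_\mu=\prod_i\gamma_{\mu_i}(t)\,p_\mu\,,\qquad
\gamma_k(t)=\frac{k^{k(t_1+t_2)}}{\Gamma(kt_1)\,\Gamma(kt_2)}\,,
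$$
and for $m=(m_1,m_2)\in\Z^2$ set
$$
A_m(t)=\mathsf{\Gamma}(t+m)\,\mathsf{\Gamma}(t)^{-1}\,.
$$
The entries of $A_m$ lie in $\Q(t_1,t_2)$ and do not involve $t_i$ if $m_i=0$.
Their zeros and poles lie on the walls $kt_i\in\Z$.

\begin{Theorem}[\cite{OP2}, Theorem 1]\label{OPth}
The matrix
$$
\mathsf{S}_m(z,t)=\Psi(z,t+m)\,A_m(t)\,\Psi(z,t)^{-1}
$$
has entries in $\Q(z,t_1,t_2)$.
\end{Theorem}

\noindent
Since $\mathsf{S}_m$ is single-valued, we obtain the identity of meromorphic
functions
\begin{equation}\label{shift}
\rho_{t+m}\,A_m(t)=A_m(t)\,\rho_t\,.
\end{equation}

\subsubsection{}

\begin{Proposition}\label{red}
If $t$ lies on a wall then $\rho_t$ is reducible.
\end{Proposition}

\begin{proof}
On the line $t_1+t_2=0$ the matrix $\MM$ is constant, so the monodromy group is
cyclic and hence reducible. By \eqref{shift}, the same holds if $t_1+t_2\in\Z$
and $t_1\notin\Q$. Reducibility is a closed condition on $t$ because
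Grassmannians are compact. This covers the walls $t_1+t_2\in\Z$.

By symmetry, it remains to treat a wall $t_2=\tau$, where $\tau\in\Q$ has
denominator $b\le n$. Take $m=(0,j)$ such that exactly one of $\tau$, $\tau+j$ is
positive. The order of $(A_m)_{\mu\mu}$ at $t_2=\tau$ is then, up to a common
sign, the number of parts of $\mu$ divisible by $b$. This number is not the same
for all $\mu$. Hence the leading Laurent coefficient $B$ of $A_m$ at $t_2=\tau$
is neither zero nor invertible. By \eqref{shift}, $\rho_{t+m}B=B\rho_t$ on the
wall, so $\ker B$ is invariant under $\rho_t$.
\end{proof}

\subsection{Degree of an invariant subspace}

\subsubsection{}\label{s_elem}

Let $E$ be an algebraic representation of $GL(V)$, with a rational structure
compatible with the basis $p_\mu$. Equation \eqref{qde} induces an equation with
values in $E$. Call a solution \emph{elementary} if it has the form
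\begin{equation}\label{elem}
P(z)\prod_{\zeta\in\Sigma\setminus\{\infty\}}(z-\zeta)^{e_\zeta}\,,
\qquad 0\ne P\in E[z]\,,\quad e_\zeta\in\C\,.
\end{equation}
The condition for \eqref{elem} to be a solution is the algebraic identity
\begin{equation}\label{alg}
P'+\sum_\zeta\frac{e_\zeta}{z-\zeta}\,P=z^{-1}\,\MM(z,t)\,P\,.
\end{equation}
Solutions have moderate growth at $\Sigma$. Therefore a line in $E$ is
$G(t)$-invariant if and only if it is spanned by $P(1)$ for an elementary
solution.

Let $W\subset E$ be an invariant subspace of dimension $r$. Applying the above
to the line $\Lambda^rW\subset\Lambda^rE$, we get a polynomial $P$, which we may
take without zeros. We set
$$
\delta(W)=\deg P\ \ge 0\,.
$$
The values of $P$ are the Pl\"ucker coordinates of a subbundle of the trivial
bundle $E$ on $\bP^1$. It has degree $-\delta(W)$ and is preserved by the
connection. Its fibers $W_\zeta$ are $R_\zeta$-invariant, and the residue theorem
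gives the Fuchs relation
\begin{equation}\label{fuchs}
\delta(W)=-\sum_{\zeta\in\Sigma}\tr R_\zeta\big|_{W_\zeta}\,.
\end{equation}
As for any connection with simple poles, the monodromy of $W$ around $\zeta$ has
the same eigenvalues as $\exp(2\pi i R_\zeta|_{W_\zeta})$.

\subsubsection{}

\begin{Lemma}\label{aut}
Let $\sigma$ be an automorphism of the field $\C$. Then
$\fg(\sigma t)=\sigma\fg(t)$ and $\delta(\fg(\sigma t))=\delta(\fg(t))$.
\end{Lemma}

\begin{proof}
The matrix $\MM$ is defined over $\Q$ and $\sigma$ permutes $\Sigma$. So $\sigma$
takes solutions of \eqref{alg} with parameter $t$ to solutions of the same degree
with parameter $\sigma t$. By Chevalley's theorem, an algebraic subgroup of
$GL(V)$ is determined by its invariant lines in all representations $E$. Hence
$G(\sigma t)=\sigma G(t)$.
\end{proof}

\section{Galois group along a line}\label{s_line}

In this section we fix a point $t^0$ off the walls and a primitive vector
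$m\in\Z^2$, and consider the line
$$
t(s)=t^0+sm\,.
$$
If $m_i=0$, we assume that $t^0_i$ is real. Let $F\subset\C$ be the algebraic
closure of $\Q(t^0_1,t^0_2)$. It is countable, and we call $s$ \emph{generic} if
$s\notin F$. We abbreviate $\fg_s=\fg(t(s))$. Our aim is the following

\begin{Theorem}\label{line}
For generic $s$ we have $\fg_s=\fsl(V)$.
\end{Theorem}

\subsection{The grading}

\subsubsection{}\label{s_generic}

Let $s$ be generic. By Lemma \ref{aut}, $\fg_s$ is stable under
$\Aut(\C/F(s))$, and is therefore defined over $F(s)$. Any two generic numbers
are conjugate under $\Aut(\C/F)$. Consequently, the subspaces $\fg_s$ for generic
$s$ are the values of a single rational function of $s$ over $F$, and
\begin{equation}\label{const}
\dim\fg_s\ \textup{ and }\ \delta(\fg_s)\ \textup{ do not depend on generic }s\,.
\end{equation}
Also $\fg_s\ne0$ by Lemma \ref{nonzero}. From \eqref{shift} we get
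\begin{equation}\label{diff}
\fg_{s+1}=A(s)\,\fg_s\,A(s)^{-1}\,,\qquad A(s)=A_m(t(s))\,.
\end{equation}

\subsubsection{}

The diagonal entries of $A(s)$ are $A_\mu=\prod_i a_{\mu_i}$, where
$$
a_k(s)=\frac{\gamma_k(t(s+1))}{\gamma_k(t(s))}\in F(s)\,.
$$
Let $D_k$ be the push-forward of $-\dv a_k$ to $\C/\Z$. We identify $\C/\Z$ with
$\C^\times$ using $u=e^{2\pi i s}$, and write $T_i=e^{2\pi i t_i(s)}$, which is a
constant times $u^{m_i}$.

The ratio $\Gamma(kt_i)/\Gamma(kt_i+km_i)$ has $k|m_i|$ simple poles in $s$ if
$m_i>0$, and as many simple zeros if $m_i<0$. They represent each solution of
$T_i^k=1$ exactly once. Therefore
\begin{equation}\label{Dk}
D_k=\sum_{i\,:\,m_i\ne0}\sgn(m_i)\,\dv(1-T_i^k)\,.
\end{equation}
We grade $V$ by the group of divisors on $\C^\times$, giving $p_\mu$ the weight
$\sum D_{\mu_i}$. This induces a grading of $\fgl(V)$, in which $\JJ_{k,l}$ has
weight
$$
w_{k,l}=D_{k+l}-D_k-D_l
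$$
and $\CC_{k,l}$ has weight $-w_{k,l}$.

\begin{Lemma}\label{graded}
For generic $s$ the subspace $\fg_s\subset\fgl(V)$ is graded.
\end{Lemma}

\begin{proof}
Matrices over $F(s)$ form a difference module under
$$
X(s)\mapsto A(s)^{-1}X(s+1)A(s)\,,
$$
and $\fg_s$ is a submodule by \eqref{diff}. The whole module is the direct sum of
the rank one modules spanned by the matrix units, with multipliers
$A_\nu/A_\mu$. Any submodule is the sum of its intersections with the isotypic
components. If two rank one modules are isomorphic, the ratio of their
multipliers has the form $f(s+1)/f(s)$, and the divisor of this ratio pushes
forward to zero. So each isotypic component is homogeneous.
\end{proof}

\subsection{Weights}

\subsubsection{}

The sign of $m$ does not matter, so we assume $m_1\ge0$.

\begin{Lemma}\label{rel}
The divisors $D_k$, $k\ge1$, have the following properties.
\begin{itemize}
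\item[\textup{(a)}] If $m\ne(1,\pm1)$, they are linearly independent.
\item[\textup{(b)}] If $m=(1,-1)$, so that $\hbar\ne1$ is constant on the line,
then $D_k=0$ when $\hbar^k=1$, and the other $D_k$ are linearly independent.
\item[\textup{(c)}] If $m=(1,1)$, so that $\beta=T_2/T_1$ is constant on the
line, then $2D_k=D_{2k}$ when $\beta^k=-1$, and the $D_k$ with $\beta^k\ne-1$ are
linearly independent.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{Dk}, $D_k$ is the divisor on $\C^\times$ of the rational function
$$
f_k(u)=\prod_{i\,:\,m_i\ne0}\big(1-T_i^{\,k\sgn m_i}\big)^{\sgn m_i}
=1+b_k\,u^{kh}+O(u^{kh+1})\,,
$$
where $h$ is the smallest nonzero $|m_i|$. A relation $\sum x_kD_k=0$ with
$x_k\in\Z$ implies $\prod f_k^{x_k}=1$. Looking at the lowest power of $u$, we see
that the $D_k$ with $b_k\ne0$ are independent.

In case (a) all $b_k$ are nonzero. In case (b),
$f_k=(1-T_1^k)/(1-\hbar^{-k}T_1^k)$. Thus $b_k=0$ only if $\hbar^k=1$, and then
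$f_k=1$. In case (c), $f_k=(1-T_1^k)(1-\beta^kT_1^k)$. Thus $b_k=0$ only if
$\beta^k=-1$, and then $f_{2k}=f_k^2$.
\end{proof}

\subsubsection{}

\begin{Lemma}\label{weights}
The nonzero elements among $\pm w_{k,l}$, $k\le l$, are pairwise distinct. We
have $w_{1,l}\ne0$ for $l\ge2$. If $w_{1,1}=0$, then $w_{2,l}\ne0$ for $l\ge2$.
\end{Lemma}

\begin{proof}
In cases (a) and (b), the number of vanishing divisors in the list $D_k$, $D_l$,
$D_{k+l}$ is $0$, $1$, or $3$. Omitting them, we write $w_{k,l}$ in one of the forms
$$
D_{k+l}-D_k-D_l\,,\qquad -D_k-D_l\,,\qquad
D_{k+l}-D_j\ \ (j=k\textup{ or }l)\,,\qquad 0\,.
$$
Each of the first three determines $\{k,l\}$. Their coefficients add up to $-1$,
$-2$, and $0$, and in the third the positive term has the larger index. This
distinguishes them from each other and from their negatives. The last form does
not occur for $k=1$, because $D_1\ne0$.

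In case (c), the $D_k$ are pairwise distinct positive multiples of the members
of an independent family. Two of them are proportional only if their indices
are $j$ and $2j$ with $\beta^j=-1$. Hence $w_{k,l}=0$ if $k=l$ and $\beta^k=-1$.
In all other cases $w_{k,l}$ is nonzero, with positive part $D_{k+l}$ and
negative part $D_k+D_l$ in this family. This gives the last two claims.

Suppose $w_{k,l}=w_{k',l'}\ne0$. Then $k+l=k'+l'$ and
$D_k+D_l=D_{k'}+D_{l'}$. If $D_k$ and $D_l$ are not proportional, the second
equality gives $\{k,l\}=\{k',l'\}$. If they are, all four indices lie in one set
$\{j,2j\}$, and the first equality gives the same. Finally,
$w_{k,l}=-w_{k',l'}\ne0$ would imply $D_{k+l}=D_{k'}+D_{l'}$. This forces $k'=l'$
and $\beta^{k'}=-1$, that is, $w_{k',l'}=0$, a contradiction.
\end{proof}

\subsubsection{}

\begin{Proposition}\label{lie}
A graded Lie subalgebra of $\fgl(V)$ which contains $\KK$ contains $\fsl(V)$.
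\end{Proposition}

\begin{proof}
Such a subalgebra contains the homogeneous components of $\KK$. By Lemma
\ref{weights}, it contains $\JJ_{k,l}$ and $\CC_{k,l}$ whenever $w_{k,l}\ne0$. Let
$\fa$ be the Lie algebra generated by these operators and $\KK$. It is closed
under taking adjoints. For $U\subset V$, we let $\fsl(U)$ act by zero on $U^\perp$.

Let $U_0$ be the span of $p_{(n)}$, $p_{(n-1,1)}$, and $p_{(n-2,1,1)}$. The
operators $\JJ_{1,n-1}$, $\JJ_{1,n-2}$ and their adjoints are multiples of matrix
units which generate $\fsl(U_0)$. For $n\ge4$ they lie in $\fa$ by Lemma
\ref{weights}. For $n=3$, $\fa$ contains $\JJ_{1,2}$, $\CC_{1,2}$, and hence
$\JJ_{1,1}+\CC_{1,1}$. The two summands are eigenvectors of
$\ad\,[\JJ_{1,2},\CC_{1,2}]$ with distinct eigenvalues, so both lie in $\fa$. In
all cases $\fsl(U_0)\subset\fa$.

Let $U\supset U_0$ be a maximal subspace with $\fsl(U)\subset\fa$. Since
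$\dim U\ge3$, the trivial, adjoint, standard, and dual representations of
$\fsl(U)$ are pairwise nonisomorphic. So $\Hom(U,U^\perp)$ is an isotypic
component of $\fgl(V)$. The projection of $\fa$ to it is therefore contained in
$\fa$, and equals $\Hom(U,U')$ for some $U'\subset U^\perp$. Together with its
adjoint and $\fsl(U)$, it generates $\fsl(U\oplus U')$. By maximality $U'=0$,
which means that $U$ is $\fa$-invariant.

We now show that $U=V$. If $\nu$ is obtained from $\mu$ by joining parts $k$ and
$l$ with $w_{k,l}\ne0$, then $p_\mu\in U$ if and only if $p_\nu\in U$. The moves
$(l+1)\leftrightarrow(l,1)$ with $l\ge2$ connect every $\mu\ne(1^n)$ to a
partition $(2^j,1^{n-2j})$ with $j\ge1$. If $w_{1,1}\ne0$, these are all connected
to $(1^n)$, and we are done. Otherwise we may join the parts equal to $2$ one at
a time, and the resulting hook is connected to $(2,1^{n-2})$. Thus $U$ contains
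all $p_\mu$ with $\mu\ne(1^n)$. It also contains $\KK\,p_{(2,1^{n-2})}$, in which
$p_{(1^n)}$ has a nonzero coefficient.
\end{proof}

\subsection{Lines with $m_1m_2\ne0$}

Choose $c$ with $c^2=-m_1m_2$ and define
$\theta_s\,p_\mu=(cs)^{\ell(\mu)}p_\mu$. Take a sequence of generic $s\to\infty$
along which the limit
$$
\fh=\lim\ \theta_s^{-1}\,\fg_s\,\theta_s\ \subset\fsl(V)
$$
exists in the Grassmannian. By Lemma \ref{graded}, $\fh$ is graded.

\begin{Lemma}\label{limit}
We have $[\KK,\fh]\subset\fh$.
\end{Lemma}

\begin{proof}
The matrix $\Phi_s(x)=\theta_s^{-1}\,\Psi(1+x/s,t(s))\,\theta_s$ satisfies
$\Phi_s(0)=1$ and
$$
\frac{d\Phi_s}{dx}=\frac1{s+x}\left((t_1+t_2)\,\Omega(1+x/s)+
\frac{t_1t_2}{cs}\,\CC-cs\,\JJ\right)\Phi_s\,.
$$
Since $\Omega(1)=0$, the coefficient tends to $-c\KK$ uniformly for $|x|\le1$. So
$\Phi_s(x)\to e^{-cx\KK}$.

Let $r=\dim\fh$ and choose Pl\"ucker vectors $y_s\to y$ of
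$\theta_s^{-1}\fg_s\theta_s$ and $\fh$ in $\Lambda^r\fsl(V)$. By Section
\ref{s_elem}, $\Phi_s(x)\,y_s$ is proportional at every $x$ to a nonzero
polynomial $P_s(x)$ of degree $\delta(\fg_s)$. By \eqref{const} this degree is
fixed. After rescaling and passing to a subsequence, $P_s$ converges to a
polynomial $P\ne0$, and
$$
P(x)=f(x)\,e^{-cx\KK}\,y\,,\qquad |x|<1\,,
$$
for a scalar holomorphic function $f\ne0$.

The operator $\KK$ acts semisimply on $\Lambda^r\fsl(V)$. If $y$ has a nonzero
component with eigenvalue $a$, then $f(x)e^{-cax}$ is a polynomial. This can hold
for only one $a$. So $y$ is an eigenvector of $\KK$, which is the claim.
\end{proof}

The normalizer of $\fh$ in $\fgl(V)$ is thus a graded Lie subalgebra containing
$\KK$. By Proposition \ref{lie}, $\fh$ is an ideal of $\fsl(V)$. Since
$\dim\fh=\dim\fg_s>0$, this proves Theorem \ref{line} when $m_1m_2\ne0$.

\subsection{Lines parallel to the axes}

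\subsubsection{}

By symmetry we may take $m=(1,0)$. The line is then $t_2=\tau$, where $\tau\in\R$
and $k\tau\notin\Z$ for $k=1,\dots,n$. Consider the loop which follows the real
axis from $1$ towards $0$, encircles $0$ counterclockwise, and returns the same
way. Let $g=g(t)$ be its monodromy.

\begin{Lemma}\label{entries}
The diagonal entries of $g$ do not vanish identically on the line $t_2=\tau$.
Neither do $g_{\nu\mu}$ and $g_{\mu\nu}$, if $\nu$ is obtained from $\mu$ by joining
parts $1$ and $l$.
\end{Lemma}

\begin{proof}
By \eqref{shift}, changing $\tau$ by an integer conjugates $g$ by an invertible
diagonal matrix. So the sign of $\tau$ is at our disposal.

Take $\tau>0$ and $t_1=0$. Then $\MM=\tau\,\Omega-\JJ$ is triangular with respect to
$\ell(\mu)$, and
$$
\Psi_{\mu\mu}=\phi_\mu=\exp\Big(\tau\int_1^z\Omega_{\mu\mu}\,\frac{dz}z\Big)\,,\qquad
\Psi_{\nu\mu}=-\JJ_{\nu\mu}\,\phi_\nu\int_1^z\frac{\phi_\mu}{\phi_\nu}\,\frac{dz}z\,.
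$$
In particular $g_{\mu\mu}\ne0$. We have
$\Omega_{\mu\mu}(0)=-\sum\binom{\mu_i}2$, so
$\Omega_{\mu\mu}(0)-\Omega_{\nu\nu}(0)=l$. Hence $\phi_\mu/\phi_\nu$ equals $z^{l\tau}$
times a function which is holomorphic near $[0,1]$ and positive on it. The
integral over our loop is
$$
\big(e^{2\pi i l\tau}-1\big)\int_0^1\frac{\phi_\mu}{\phi_\nu}\,\frac{dz}z\ \ne\ 0\,.
$$
Thus $g_{\nu\mu}\ne0$.

For $g_{\mu\nu}$, pass to the basis $t_1^{\ell(\mu)}p_\mu$, in which $\MM$ becomes
$(t_1+t_2)\,\Omega+t_2\,\CC-t_1\JJ$. At $t_1=0$ this is $\tau(\Omega+\CC)$. The same
computation applies with the integrand $\phi_\nu/\phi_\mu$, provided we take
$\tau<0$.
\end{proof}

\subsubsection{}

Choose a generic $s$ at which all entries listed in Lemma \ref{entries} are
nonzero. Let $\fn$ be the normalizer of $\fg_s$ in $\fgl(V)$. It is stable under
conjugation by $g$. By Lemmas \ref{graded} and \ref{rel}(a), it contains all
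operators $\alpha_{-k}\alpha_k$.

These operators have simple joint spectrum, so any $\fn$-invariant subspace $U$
is spanned by basis vectors. The same holds for $gU$, which is also
$\fn$-invariant. Since the diagonal entries of $g$ are nonzero, $gU=U$. By Lemma
\ref{entries}, the set of $\mu$ with $p_\mu\in U$ is then closed under all moves
$(l+1)\leftrightarrow(l,1)$. So $\fn$ acts irreducibly.

Now $\fn$ contains the projector $\frac1n\alpha_{-n}\alpha_n$ onto the line
$L=\C p_n$. Hence $\fn$ is the sum of its intersections with $\Hom(L,L^\perp)$,
with $\Hom(L^\perp,L)$, and with the block diagonal matrices. Write the first as
$\Hom(L,U')$. The subspace $L\oplus U'$ is $\fn$-invariant, so $U'=L^\perp$.
Dually, $\Hom(L^\perp,L)\subset\fn$. These two spaces generate $\fsl(V)$, and so
$\fg_s$ is a nonzero ideal of $\fsl(V)$. In view of \eqref{const}, this completes
the proof of Theorem \ref{line}.

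\section{Algebraic solutions}

In this section we extend Lemma \ref{nonzero} to rational parameters.

\begin{Theorem}\label{schwarz}
If $n\ge3$ and $t$ is off the walls, then $\fg(t)\ne0$. That is, the monodromy
group of \eqref{qde} is infinite modulo scalars.
\end{Theorem}

\subsection{The $p$-curvature at $z=1$}

For a prime $p>n$, the $p$-curvature
$$
\Big(z\frac d{dz}-\MM\Big)^p-\Big(z\frac d{dz}-\MM\Big)\mod p
$$
is multiplication by a matrix which is regular at $z=1$. Its value $\psi(t)$ at
$z=1$ has entries in $\F_p[t_1,t_2]$. Set
$$
\varepsilon_l(x)=\lfloor(l+1)x\rfloor-\lfloor lx\rfloor-\lfloor x\rfloor\ \in\{0,1\}\,.
$$
This function is $\Z$-periodic, and
\begin{equation}\label{odd}
\varepsilon_l(x)+\varepsilon_l(-x)=1\qquad\textup{if }\ lx,\,(l+1)x\notin\Z\,.
\end{equation}

\begin{Proposition}\label{pcurv}
Let $\nu$ be obtained from $\mu$ by joining parts $1$ and $l$. For all sufficiently
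large $p$,
$$
\psi_{\nu\mu}(t)=\textup{const}\prod_{\substack{0\le a<p\\ \varepsilon_l(a/p)=1}}
(t_1+a)(t_2+a)\,,\qquad \textup{const}\in\F_p^\times\,.
$$
\end{Proposition}

\begin{proof}
The $(\lambda,\lambda')$ entry of $\MM$, and of each of its $z$-derivatives, has
degree at most $1+\ell(\lambda)-\ell(\lambda')$ in $t$. The $p$-curvature is a sum of
products of such matrices, and the only product with $p$ factors is $-\MM^p$.
Hence $\deg\psi_{\nu\mu}\le p-1$, and the part of degree $p-1$ is
$$
-\big((t_1t_2\,\CC-\JJ)^p\big)_{\nu\mu}=\pm\,(t_1t_2)^{(p-1)/2}\,(\KK^p)_{\nu\mu}\,.
$$
The integer matrix $\KK$ is diagonalizable. It equals $-\MM$ at $t=(1,-1)$, so its
eigenvalues are the integers $c_\lambda(1,-1)$. Therefore $\KK^p\equiv\KK$ for
large $p$. As $\KK_{\nu\mu}>0$, we conclude that $\psi_{\nu\mu}$ is nonzero of degree
exactly $p-1$.

Take $m=(1,0)$ in Theorem \ref{OPth}. The gauge transformation $\mathsf{S}_m$ is
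defined over $\Q$ and is regular along $z=1$, where it equals $A_m$. For large $p$
it can be reduced modulo $p$ with the same properties, and it intertwines the
$p$-curvatures. Thus $\psi(t+m)=A_m\,\psi(t)\,A_m^{-1}$, and in particular
$$
\frac{\psi_{\nu\mu}(t_1+1,t_2)}{\psi_{\nu\mu}(t_1,t_2)}=
\frac{Q_1(t_1)\,Q_l(t_1)}{Q_{l+1}(t_1)}\,,\qquad
Q_k(x)=\prod_{i=0}^{k-1}\Big(x+\frac ik\Big)\,.
$$
The order of $Q_k$ at $x=-a\in\F_p$ is the number of multiples of $p$ among
$ka,ka-1,\dots,ka-k+1$, which is
$\lfloor ka/p\rfloor-\lfloor k(a-1)/p\rfloor$. So the order $o(a)$ of
$\psi_{\nu\mu}$ along $t_1=-a$ satisfies
$$
o(a)-o(a-1)=\varepsilon_l\Big(\frac ap\Big)-\varepsilon_l\Big(\frac{a-1}p\Big)\,,
$$
whence $o(a)=o(0)+\varepsilon_l(a/p)\ge\varepsilon_l(a/p)$. The same holds for
$t_2$. Thus the product in the statement divides $\psi_{\nu\mu}$. By \eqref{odd},
it has degree $p-1$.
\end{proof}

\subsection{Proof of Theorem \ref{schwarz}}

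\subsubsection{}

Suppose $t$ is off the walls and $\fg(t)=0$. Then $t\in\Q^2$ by Lemma
\ref{nonzero}, and $G(t)$ is finite by \eqref{det}. So all solutions are
algebraic, and the $p$-curvature vanishes for almost all $p$, see e.g.\ the
introduction to \cite{Katz}.

Let $d$ be a common denominator of $t_1,t_2$ and let $j$ be prime to $d$. By
Dirichlet's theorem there are arbitrarily large primes with $jp\equiv1\bmod d$.
Define $0\le a_i<p$ by $a_i+t_i\equiv0\bmod p$. Then $(a_i+t_i)/p$ lies in
$\frac1d\Z$ and is congruent to $jt_i$ modulo $\Z$. For $l=1,2$ the function
$\varepsilon_l$ is constant near $jt_i$, because $2t_i,3t_i\notin\Z$. Hence
$\varepsilon_l(a_i/p)=\varepsilon_l(jt_i)$ for large $p$.

Since $n\ge3$, Proposition \ref{pcurv} applies with $l=1$ and $l=2$. It shows that
$\varepsilon_l(jt_1)$ and $\varepsilon_l(jt_2)$ are not both $0$. Replacing $j$ by
$-j$ and using \eqref{odd}, we see that they are not both $1$. So
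$$
\varepsilon_l(jt_1)=\varepsilon_l(-jt_2)\,,\qquad l=1,2\,.
$$
The pair $(\varepsilon_1,\varepsilon_2)$ takes four different values on the four
arcs
\begin{equation}\label{arcs}
(0,\tfrac13)\,,\quad(\tfrac13,\tfrac12)\,,\quad(\tfrac12,\tfrac23)\,,\quad(\tfrac23,1)
\end{equation}
of $\R/\Z$. The next lemma, with $x=t_1$ and $y=-t_2$, now gives $t_1+t_2\in\Z$.
This contradiction proves the theorem.

\subsubsection{}

\begin{Lemma}
Let $x,y\in\Q/\Z$. Suppose that for every $j$ prime to the orders of $x$ and $y$,
the points $jx$ and $jy$ lie in the same arc \eqref{arcs}. Then $x=y$.
\end{Lemma}

\begin{proof}
Suppose $x-y$ has order $e>1$. Then no reduced fraction with denominator $e$ lies
in $[\frac13,\frac23]$. For $e=2$ this is false. For $e$ odd, $e\equiv0\bmod4$,
and $e\equiv2\bmod4$, test the numerators $\frac{e-1}2$, $\frac e2-1$, and
$\frac e2-2$, respectively. Only $e=4,6,10$ remain. Multiplying $x$ and $y$ by a
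suitable $j$, we may assume that $x-y=v$, where $v=\frac14,\frac16,\frac3{10}$,
respectively.

If $j$ is as in the statement and $j\equiv1\bmod e$, then $jx-jy=v\ge\frac16$. So
both points lie in one of the two long arcs, and
$$
jx\in I=(v,\tfrac13)\cup(\tfrac23+v,1)\,.
$$
The set $I$ lies in the open half-circle $(-\frac16,\frac13)$ and contains no point
of $\frac1e\Z$. In particular, the order of $x$ does not divide $e$. Let $d$ be the
least common multiple of this order and $e$, and let $q$ be a prime dividing $d/e$.

The numbers $j=1+id/q$, $0\le i<q$, are congruent to $1$ modulo $e$, and the points
$jx$ form a regular $q$-gon. All these $j$ are prime to $d$ if $q^2\,|\,d$, and all
but one are otherwise. An open half-circle cannot contain all vertices of a
regular $q$-gon, nor all but one if $q\ge5$. Since $e$ is even, $q=2$ would imply
$4\,|\,d$. The only possibility left is $d=3e$ with $e=4$ or $10$.

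In this case two vertices of the triangle lie in $I$, so the third lies in
$(\frac13+v,\frac23)$. It corresponds to $j$ divisible by $3$, and hence belongs to
$\frac1e\Z$. But $(\frac7{12},\frac23)$ does not meet $\frac14\Z$, and
$(\frac{19}{30},\frac23)$ does not meet $\frac1{10}\Z$.
\end{proof}

\section{Determination of $G(t)$}

\subsection{From a point to a line}

\begin{Proposition}\label{spread}
Let $t$ be off the walls and let $m\in\Z^2$ be orthogonal to all resonances of $t$.
If $\fsl(V)$ has a $G(t)$-invariant subspace of dimension $r$, then it has a
$G(t+sm)$-invariant subspace of dimension $r$ for all but finitely many $s\in\C$.
\end{Proposition}

\begin{proof}
Let $W$ be the given subspace. For $j\in\Z$ the matrix $A_{jm}(t)$ is finite and
invertible. By \eqref{shift},
$$
W^j=A_{jm}(t)\,W\,A_{jm}(t)^{-1}
$$
is invariant under $\rho_{t+jm}$, and is isomorphic to $W$ as a representation of
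$\pi_1$.

Fix $\zeta\in\Sigma$. The eigenvalues of $\ad R_\zeta$ on $\fsl(V)$ at the parameter
$t+jm$ have the form $v\cdot(t+jm)$, where $v$ runs over a fixed finite subset of
$\Z^2$. By Section \ref{s_exp}, the coordinates of $v$ are at most $\binom n2$ in
absolute value. If $v\cdot t\equiv v'\cdot t\bmod\Z$ for two such vectors, then
$v-v'$ is zero or a resonance, and so $v\cdot m=v'\cdot m$. In other words, the
class of $v\cdot t$ modulo $\Z$ determines $v\cdot m$.

Write the eigenvalues on the fiber $W^j_\zeta$ as $v_i\cdot(t+jm)$, $i=1,\dots,r$,
where the $v_i$ may depend on $j$. The multiset of classes $v_i\cdot t\bmod\Z$ is
determined by the local monodromy of $W$, so it does not depend on $j$. Therefore
$\sum v_i\cdot m$ does not depend on $j$, while $\sum v_i\cdot t$ takes finitely many
values. Summing over $\zeta$ and using \eqref{fuchs}, we find
$$
\delta(W^j)=\kappa\,j+O(1)\,,\qquad j\in\Z\,,
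$$
for a constant $\kappa$. The left-hand side is nonnegative for $j$ of both signs.
Hence $\kappa=0$, and $\delta(W^j)\le\delta_0$ for some $\delta_0$ and all $j$.

Consider the set of $s\in\C$ for which \eqref{alg}, with parameter $t+sm$ and
$E=\Lambda^r\fsl(V)$, has a solution $(P,e_\zeta)$ such that $\deg P\le\delta_0$ and
$P(1)$ is nonzero and decomposable. This set is constructible by Chevalley's
theorem, and we have shown that it contains $\Z$. So its complement is finite.
For $s$ in this set, $P(1)$ defines the required subspace.
\end{proof}

\subsection{Main theorem}

\subsubsection{}

\begin{Theorem}\label{main}
Let $n\ge3$. If $t$ lies on one of the walls \eqref{walls}, then the monodromy of
\eqref{qde} is reducible. If $t$ is off the walls and is not doubly resonant, then
$$
G(t)=\big\{g\in GL(V)\ :\ \det g\in\overline{\hbar^{\Z}}\,\big\}\,.
$$
In particular, this formula holds off the walls whenever $t\notin\Q^2$, and
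whenever the least common denominator of $t_1,t_2\in\Q$ exceeds $2n^2(n-1)^2$.
\end{Theorem}

\begin{proof}
The first claim is Proposition \ref{red}. For the second, choose a primitive
$m\in\Z^2$ orthogonal to all resonances of $t$, taking $m=(1,2)$ if there are none.
If $m_i=0$, then a resonance shows that $t_i$ is rational. So Theorem \ref{line}
applies with $t^0=t$, and $G(t+sm)$ acts irreducibly on $\fsl(V)$ for uncountably
many $s$. By Proposition \ref{spread}, $G(t)$ acts irreducibly on $\fsl(V)$.

The subspace $\fg(t)$ is invariant, and it is nonzero by Theorem \ref{schwarz}.
Hence $\fg(t)=\fsl(V)$, and it remains to use \eqref{det}.
\end{proof}

\subsubsection{}

We now let $n$ vary and indicate it by a subscript.

\begin{Corollary}\label{indep}
If none of $t_1$, $t_2$, $t_1+t_2$ is rational, then the entries of the matrices
$\Psi_n(z,t)$, $n\ge3$, are algebraically independent over $\C(z)$.
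\end{Corollary}

\begin{proof}
Let $G$ be the Galois group of the direct sum of the equations with
$3\le n\le n_0$. The transcendence degree of the field generated by their solutions
is $\dim G$, see \cite{vdPS}. So we need to show that $G=\prod GL(V_n)$.

By Theorem \ref{main}, $G$ surjects onto each factor. The simple Lie algebras
$\fsl(V_n)$ have distinct dimensions, so $G\supset\prod SL(V_n)$ by Goursat's lemma.
If $G$ is a proper subgroup, then some nontrivial character $\prod\det_n^{\,x_n}$ is
trivial on it. Let $b$ be the largest index with $x_b\ne0$. A loop around a
primitive $b$-th root of unity acts trivially on $V_n$ for $n<b$, and with
determinant $\hbar^b$ on $V_b$. Thus $\hbar^{bx_b}=1$, which contradicts
$t_1+t_2\notin\Q$.
\end{proof}

\section{Examples}

\subsection{Two points}

For $n=2$, in the basis $p_2$, $p_1^2$, we have
$$
\MM=\begin{bmatrix}(t_1+t_2)\,\dfrac{z-1}{z+1}&-1\\[2mm] t_1t_2&0\end{bmatrix}.
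$$
This is a hypergeometric equation with exponent differences $t_1-t_2$, $t_1-t_2$,
and $2(t_1+t_2)$. If $t_1-t_2\in\frac12+\Z$, the projective monodromy group is
generated by two involutions. It is finite at the rational points of these lines
which are off the walls. So the assumption $n\ge3$ is needed in both Theorem
\ref{schwarz} and Theorem \ref{main}.

In the language of Section \ref{s_line}, these are the lines with $m=(1,1)$ and
$\beta=-1$, on which $w_{1,1}=0$. For $n=2$ the grading of $\fgl(V)$ is then
trivial. For $n\ge3$ the weight $w_{1,2}$ is nonzero and the exception disappears.

\subsection{Three points}

For $n=3$, in the basis $p_3$, $p_2p_1$, $p_1^3$, we have
$$
\MM=\begin{bmatrix}
3(t_1+t_2)\,\dfrac{z^2-1}{z^2+z+1}&-2&0\\[3mm]
3t_1t_2&(t_1+t_2)\,\dfrac{z-1}{z+1}&-3\\[3mm]
0&t_1t_2&0
\end{bmatrix}.
$$
On the wall $t_2=\frac12$, the proof of Proposition \ref{red} shows that $p_2p_1$
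spans an invariant line. With $\xi_\pm=\frac12(z^{1/2}\pm z^{-1/2})$, the
corresponding elementary solution is
$$
4\,\xi_-(4\xi_-^2+3)\,p_3+3\,\xi_+(8t_1\xi_-^2-1)\,p_2p_1+
t_1\,\xi_-(8t_1\xi_-^2-3)\,p_1^3\,,
$$
as one checks by substitution.

At $t=(\frac1{13},\frac1{13})$, every resonance is a multiple of $(1,-1)$. Theorem
\ref{main} gives
$$
G(t)=\{g\in GL_3\ :\ (\det g)^{13}=1\}\,.
$$

\begin{thebibliography}{99}

\bibitem{BH}
F.~Beukers and G.~Heckman.
Monodromy for the hypergeometric function ${}_nF_{n-1}$.
\emph{Invent. Math.}, 95:325--354, 1989.

\bibitem{EV1}
P.~Etingof and A.~Varchenko.
Periodic and quasi-motivic pencils of flat connections.
arXiv:2401.00636.

\bibitem{EV2}
P.~Etingof and A.~Varchenko.
$p$-curvature of periodic pencils of flat connections.
arXiv:2401.05652.

\bibitem{FW}
R.~Feng and M.~Wibmer.
Differential Galois groups, specializations and Matzat's conjecture.
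arXiv:2209.01581.

\bibitem{Katz}
N.~Katz.
Algebraic solutions of differential equations ($p$-curvature and the Hodge
filtration).
\emph{Invent. Math.}, 18:1--118, 1972.

\bibitem{Lee}
J.~H.~Lee.
Quantum Steenrod operations of symplectic resolutions.
arXiv:2312.02100.

\bibitem{MOOP}
D.~Maulik, A.~Oblomkov, A.~Okounkov, and R.~Pandharipande.
Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds.
\emph{Invent. Math.}, 186:435--479, 2011.

\bibitem{MO}
D.~Maulik and A.~Okounkov.
Quantum groups and quantum cohomology.
\emph{Ast\'erisque}, 408, 2019.

\bibitem{OP1}
A.~Okounkov and R.~Pandharipande.
Quantum cohomology of the Hilbert scheme of points in the plane.
\emph{Invent. Math.}, 179:523--557, 2010.

\bibitem{OP2}
A.~Okounkov and R.~Pandharipande.
The quantum differential equation of the Hilbert scheme of points in the plane.
\emph{Transform. Groups}, 15:965--982, 2010. arXiv:0906.3587.

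\bibitem{OS}
A.~Okounkov and A.~Smirnov.
Quantum difference equation for Nakajima varieties.
\emph{Invent. Math.}, 229:1203--1299, 2022.

\bibitem{Si}
M.~F.~Singer.
Moduli of linear differential equations on the Riemann sphere with fixed Galois
groups.
\emph{Pacific J. Math.}, 160:343--395, 1993.

\bibitem{Sm}
A.~Smirnov.
Quantum differential and difference equations for $\mathrm{Hilb}^n(\C^2)$.
arXiv:2102.10726.

\bibitem{vdPS}
M.~van der Put and M.~F.~Singer.
\emph{Galois theory of linear differential equations}.
Grundlehren Math. Wiss. 328, Springer, 2003.

\end{thebibliography}

\end{document}
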